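\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{Thm}[equation]{Theorem}
\theoremstyle{definition}
\newtheorem{Ex}[equation]{Example}
\newtheorem{Rk}[equation]{Remark}
\newtheorem{Def}[equation]{Definition}

\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Spt}{\mathrm{Spt}}

\begin{document}

\title{Iterated homotopy fixed points for arbitrary profinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a closed normal subgroup of a profinite group $K$, and let $Z$ be a
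continuous $K$-spectrum. Davis asked whether $Z^{hH}$ is a continuous
$K/H$-spectrum with $(Z^{hH})^{hK/H} \simeq Z^{hK}$, and he proved this for the
Lubin-Tate spectrum. We show that the answer is yes, for every $Z$, if certain
products of Euler classes vanish near an open subgroup of $H$. This condition
holds, for example, if an open subgroup of $K$ has finite cohomological
dimension at each prime. For countably based $K$, it is exactly the condition
under which $Z^{hH}$ always has a natural continuous structure. We also show
that, in general, the answer is no: $Z^{hH}$ can fail to be a continuous
$K/H$-spectrum in any way at all, even when $K$ is procyclic.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a profinite group with a closed normal subgroup $H$. Following
\cite{cts}, a continuous $K$-spectrum $Z$ is the homotopy limit of a given tower
$\{X_i\}$ of discrete $K$-spectra, and $Z^{hK}$ is the homotopy limit of the
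spectra $(X_i)^{hK}$. Ordinary fixed points can be taken in two stages. The
corresponding problem for homotopy fixed points goes back to Devinatz
\cite{LHS}, and Davis \cite[Section 1]{iterated} divides it into two questions.
\begin{itemize}
\item[(a)] Is $Z^{hH}$ a continuous $K/H$-spectrum?
\item[(b)] If so, is there an equivalence
\begin{equation}\label{question}
(Z^{hH})^{hK/H} \simeq Z^{hK}\,?
\end{equation}
\end{itemize}
The main theorem of \cite{iterated} answers both affirmatively when $Z$ is the
Lubin-Tate spectrum $E_n$ and $K$ is a closed subgroup of the extended Morava
stabilizer group $G_n$. In the appendix to that paper, Davis and Wieland show
that $Z^{hH}$ need not be a \emph{discrete} $K/H$-spectrum when $Z$ is discrete.
Their example does not decide (a).

In this paper, we let both the group and the spectrum be arbitrary. Two notions
are needed to state the results. First, a tower of discrete $K/H$-spectra is a
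\emph{continuous model} for $Z^{hH}$ if it satisfies (\ref{question}) with
coefficients in every profinite $K/H$-set, naturally in that set (Definition
\ref{model}). A continuous model has homotopy limit $Z^{hH}$, and it gives
\[(Z^{hH})^{hL/H} \simeq Z^{hL}\]
for every closed subgroup $L$ between $H$ and $K$. Thus it answers both (a) and
(b).

Second, for an open normal subgroup $N$ of $K$, let $a_N \colon S^0 \to C_N$ be
the inclusion into the mapping cone of $(K/N)_+ \to S^0$. We say that $H$ is
\emph{Euler-nilpotent in $K$} if, for every sequence $N_1, N_2, \ldots$ of such
subgroups, some product $a_{N_1} \wedge \cdots \wedge a_{N_n}$ is stably null as
a map of discrete $V$-spectra, for some open subgroup $V \supset H$. If an open
subgroup of $H$ has this property, then $H$ is \emph{virtually Euler-nilpotent in
$K$}. When $H = K$, we omit the words ``in $K$.''

\begin{Thm}\label{main}
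Let $H$ be a closed normal subgroup of a profinite group $K$.
\begin{itemize}
\item[(1)] If $H$ is virtually Euler-nilpotent in $K$, then $Z^{hH}$ has a
continuous model for every continuous $K$-spectrum $Z$.
\item[(2)] If $K$ is countably based and $H$ is not virtually Euler-nilpotent in
$K$, then there is a discrete $K$-spectrum $X$ such that $X^{hH}$ has no
continuous model.
\end{itemize}
\end{Thm}

The hypothesis of (1) can be checked in terms of cohomological dimension.

\begin{Cor}\label{groups}
Let $G$ be a virtually Euler-nilpotent profinite group. For instance, $G$ can be
any profinite group with an open subgroup $U$ such that $\cd_p(U) < \infty$ for
each prime $p$. Then \textup{(a)} and \textup{(b)} have affirmative answers for
all closed subgroups $H \vartriangleleft K$ of $G$ and all continuous
$G$-spectra $Z$.
\end{Cor}

No bound that is uniform in $p$ is required, and nothing is assumed about
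$K/H$. There are also Euler-nilpotent pro-$p$ groups of infinite virtual
cohomological dimension (Example \ref{freeproduct}). The case $G = G_n$,
$Z = E_n$ of Corollary \ref{groups} is \cite[Theorem 7.3]{iterated}.

Theorem \ref{main}(2) rules out only the natural continuous structures. For
direct products, we can rule out all of them.

\begin{Thm}\label{product}
Let $H$ be a countably based profinite group, let $Q$ be any infinite profinite
group, and let $K = H \times Q$. The following are equivalent:
\begin{itemize}
\item[(i)] $H$ is virtually Euler-nilpotent;
\item[(ii)] \textup{(a)} and \textup{(b)} have affirmative answers for every
continuous $K$-spectrum;
\item[(iii)] for every discrete $K$-spectrum $X$, the $\Z[Q]$-module
$\pi_0(X^{hH})$ is a direct summand of $\pi_0$ of some continuous $Q$-spectrum.
\end{itemize}
\end{Thm}

\begin{Cor}\label{abelian}
Let $G$ be an abelian profinite group. Then \textup{(a)} and \textup{(b)} have
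affirmative answers for all $H$, $K$ and $Z$ as in Corollary \ref{groups} if and
only if $G$ has an open subgroup isomorphic to $\prod_p \Z_p^{r_p}$, with each
$r_p$ finite. Otherwise, \textup{(a)} fails for some discrete $G$-spectrum.
\end{Cor}

So (a) is false for the procyclic group $\prod_p \Z/p$, for
$\widehat{\Z}^\times$, and for the torsion-free group $\Z_p^{\N}$.

The Appendix contains two examples about the hypotheses. In the first, $H$ is
isomorphic to $\Z_p$ and (a) holds, but no continuous structure satisfies
(\ref{question}) compatibly with passage to subgroups. Hence the condition in
Theorem \ref{main} has to involve the way that $H$ sits in $K$. The second shows
that the countability hypothesis cannot be removed from Theorem \ref{main}(2) or
from Theorem \ref{product}. Our negative results concern towers, which is the
setting of \cite{cts, iterated}. We do not decide what happens if arbitrary
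cofiltered diagrams are allowed, as they are in \cite{joint}.

We now describe the closest earlier work. Behrens and Davis
\cite[Corollary 3.5.6]{joint} prove (\ref{question}) for discrete spectra when
$K$ has finite cohomological dimension, and they prove a local version for
certain profinite Galois extensions \cite[Section 7.1]{joint}. Davis and Quick
\cite{DQ} treat profinite spectra whose Postnikov sections satisfy finiteness
conditions. Fausk \cite[Proposition 11.5]{fausk} and Davis \cite{delta} obtain
transitivity by changing the framework, to pro-spectra with the Postnikov model
structure and to delta-discrete spectra, respectively. When $G$ has finite
virtual cohomological dimension, Corollary \ref{groups} is close to these two
results, and it can also be extracted from \cite{delta} by passing to partial
totalizations. For recent treatments of descent for $E_n$, see \cite{LZ, Mor}.
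To our knowledge, the criterion in Theorem \ref{main}, the positive results for
the groups beyond finite virtual cohomological dimension, and the negative
answer to (a) are new.

Several ideas come from elsewhere. Testing against profinite sets is the point
of view of condensed mathematics \cite{Scholze}. The use of Euler classes and
skeleta is modeled on \cite{MNN, CM}. Euler-nilpotence is an analogue of Bass's
$T$-nilpotence, and the proof of Theorem \ref{colimits} follows the Nakayama
lemma of \cite{Bass}. Our counterexamples are wedges of spectra patterned on
Wieland's example, and we detect them with a version, for towers, of an argument
of Chase \cite{Chase}.

A word on notation. Limits and colimits of spectra are homotopy limits and
colimits. The letter $N$ always denotes an open normal subgroup, $S$ is the
sphere spectrum, and we identify a pointed simplicial set with its suspension
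spectrum. A spectrum is $c$-connective if its homotopy groups vanish below
degree $c$.

\section{A review of continuous $G$-spectra and their homotopy fixed
points}\label{summary}

Let $G$ be a profinite group. A \emph{discrete $G$-spectrum} is a
Bousfield-Friedlander spectrum of simplicial discrete $G$-sets. These form a
model category $\Spt_G$ whose weak equivalences and cofibrations are those of
the underlying spectra \cite[Theorem 3.6]{cts}, and $(-)^{hG}$ is the right
derived functor of $(-)^G$. We work in the stable $\infty$-category $\D(G)$
underlying $\Spt_G$, with mapping spectra $\map_G(-,-)$. A \emph{continuous
$G$-spectrum} is a tower $Z = \{X_i\}$ in $\D(G)$. Its underlying spectrum is
$\lim_i X_i$, formed in spectra, and $Z^{hG} = \lim_i (X_i)^{hG}$. Any such tower
is represented by a tower of fibrant objects of $\Spt_G$, so this agrees with
\cite{cts}. A discrete $G$-spectrum is regarded as a constant tower.

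The functor $X \mapsto (G/V \mapsto X^{hV})$ identifies $\D(G)$ with the
hypercomplete sheaves of spectra on finite discrete $G$-sets. We use the
following standard facts; see \cite[Section 3]{cts},
\cite[Sections 2 and 3]{joint} and \cite[Sections 2 and 4.1]{CM}.
\begin{itemize}
\item[(D1)] The forgetful functor from $\D(G)$ to spectra detects equivalences
and preserves colimits. The $G$-module $\pi_t(X)$ is discrete, and
$\pi_t(X) \cong \colim_N \pi_t(X^{hN})$.
\item[(D2)] $\D(G)$ is presentably symmetric monoidal under the smash product.
Pullback along a continuous homomorphism is symmetric monoidal and preserves
colimits. For $V$ open, $X^{hV} \simeq \map_G((G/V)_+, X)$.
\item[(D3)] A finite pointed simplicial discrete $G$-set $A$ is dualizable, and
the function object $F(A,X)$ is computed on underlying spectra.
\item[(D4)] $\D(G)$ has Postnikov truncations $\tau_{\leq j}$, computed on
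underlying spectra. For a discrete $G$-module $M$,
$\pi_{-s}((HM)^{hG}) \cong H^s_c(G;M)$.
\end{itemize}

If $T = \lim_\alpha T_\alpha$ is a profinite $G$-set, with each $T_\alpha$ a
finite discrete $G$-set, let
\[\Map_c(T,X) = \colim_\alpha \Map(T_\alpha, X) \simeq \Map_c(T,S) \wedge X,\]
with the conjugation action. Its homotopy groups are $\Map_c(T, \pi_t(X))$, and
it preserves colimits in $X$. The next result is Shapiro's lemma.

\begin{Lem}\label{shapiro}
Let $L$ be a closed subgroup of $G$ and let $X \in \D(G)$. Restriction to $L$,
followed by evaluation at the identity coset, is an equivalence
$\Map_c(G/L,X)^{hG} \simeq X^{hL}$.
\end{Lem}

\begin{proof}
Restriction $\Spt_G \to \Spt_L$ is left Quillen. Its right adjoint is the
coinduction functor $X' \mapsto \Map_c(G,X')^L$. A continuous section of
$G \to L \backslash G$ identifies the underlying spectrum of the latter with
$\Map_c(L \backslash G, X')$, so coinduction preserves all weak equivalences.
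Hence $(\Map_c(G,X')^L)^{hG} \simeq (X')^{hL}$. For $X \in \Spt_G$, the formula
$f \mapsto (g \mapsto g f(g^{-1}L))$ is an isomorphism from $\Map_c(G/L,X)$ to
$\Map_c(G,X)^L$.
\end{proof}

We also need the following special case of \cite[Proposition 2.10]{CM}, whose
proof is short.

\begin{Lem}\label{connective}
Let $X \in \D(G)$, and suppose that $H^s_c(N; \pi_t(X)) = 0$ for all $s > d$, all
$t$, and all $N$. Then $X \simeq \lim_j \tau_{\leq j} X$ in $\D(G)$. If $X$ is
$c$-connective, then $X^{hG}$ is $(c-d)$-connective.
\end{Lem}

\begin{proof}
Let $\widehat{X} = \lim_j \tau_{\leq j}X$. By (D4), the fiber of
$(\tau_{\leq j+1}X)^{hN} \to (\tau_{\leq j}X)^{hN}$ is $(j+1-d)$-connective.
Therefore $\pi_t(\widehat{X}^{hN}) \cong \pi_t((\tau_{\leq j}X)^{hN})$ for all
$j > t+d$ and all $N$. Taking the colimit over $N$ shows that
$X \to \widehat{X}$ is an equivalence. The last assertion follows from the case
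$N = G$, by induction up the Postnikov tower.
\end{proof}

\section{Continuous models for $Z^{hH}$ - a discussion}\label{models}

Let $H$ be a closed normal subgroup of $K$, and let $q \colon K \to Q = K/H$ be
the quotient map. For a continuous $K$-spectrum $Z = \{X_i\}$ and a profinite
$K$-set $T$, put
\[Z^{hK}(T) = \lim_i \Map_c(T,X_i)^{hK}.\]
By Lemma \ref{shapiro}, $Z^{hK}(K/L) \simeq Z^{hL}$ for each closed subgroup $L$.
In particular, $Z^{hH} \simeq Z^{hK}(Q)$, and right translation on $Q$ gives
$Z^{hH}$ its $Q$-action. If $H$ is trivial, this is the given action on $Z$. If
$K = H \times Q$, it is the action obtained by applying $(-)^{hH}$ to the
$H$-equivariant automorphisms of $Z$ that are defined by the elements of $Q$.

\begin{Def}\label{model}
A \emph{continuous model} for $Z^{hH}$ is a continuous $Q$-spectrum $Y$ together
with an equivalence
\[Y^{hQ}(T) \simeq Z^{hK}(T)\]
of functors of the profinite $Q$-set $T$.
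\end{Def}

Taking $T = Q$ gives a $Q$-equivariant equivalence between the underlying
spectrum of $Y$ and $Z^{hH}$, which answers (a). Taking $T$ to be a point gives
(\ref{question}), and $T = K/L$ gives $Y^{hL/H} \simeq Z^{hL}$. Note that the
definition asks for more than (a) and (b) do. For instance, (a) and (b) always
hold when $H$ is open \cite[Theorem 3.4]{iterated}, but even then $T$ can be
infinite, and a continuous model need not exist.

For any closed subgroup $L$ of $K$ and any $X \in \D(K)$, write
\[X^{[L]} = \colim_N X^{hNL}.\]
In the language of \cite[Definition 4.1]{iterated}, $X$ is \emph{hyperfibrant} if
the restriction map $\psi \colon X^{[L]} \to X^{hL}$ is an equivalence for all
$L$. Let $q_\ast \colon \D(K) \to \D(Q)$ be the right adjoint of $q^\ast$. Then
$(q_\ast X)^{hV/H} \simeq X^{hV}$ for every open subgroup $V \supset H$. By (D1),
the underlying spectrum of $q_\ast X$ is $X^{[H]}$, which need not be $X^{hH}$.
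We get around this by approximating $X$.

\begin{Lem}\label{criterion}
Let $\{R_i\}$ be a tower under $S$ in $\D(K)$ such that
\begin{itemize}
\item[(i)] $X \to \lim_i (R_i \wedge X)$ is an equivalence in $\D(K)$, for all
$X$; and
\item[(ii)] for each $i$, the functor $X \mapsto (R_i \wedge X)^{[H]}$ preserves
colimits.
\end{itemize}
Then, for every continuous $K$-spectrum $Z = \{X_i\}$, the tower
$Y_i = q_\ast(R_i \wedge X_i)$ is a continuous model for $Z^{hH}$.
\end{Lem}

\begin{proof}
By (ii) and (D1), $X \mapsto q_\ast(R_i \wedge X)$ preserves colimits. For
$A \in \D(Q)$, the natural projection map
\[A \wedge q_\ast(R_i \wedge X) \to q_\ast(q^\ast A \wedge R_i \wedge X)\]
is an equivalence when $A$ is dualizable, and both sides preserve colimits in
$A$. So it is an equivalence for $A = \Map_c(T,S)$. This gives
\[\Map_c(T,Y_i)^{hQ} \simeq (R_i \wedge \Map_c(T,X_i))^{hK},\]
naturally in $T$ and $i$. Since the diagonal is cofinal in $\N \times \N$,
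\[Y^{hQ}(T) \simeq \lim_i \lim_m (R_m \wedge \Map_c(T,X_i))^{hK},\]
and this is $Z^{hK}(T)$, by (i).
\end{proof}

\section{Euler-nilpotent and virtually Euler-nilpotent subgroups}\label{euler}

Let $G$ be a profinite group. Recall the cofiber sequence
$(G/N)_+ \to S^0 \to C_N$, whose second map is $a_N$. Nonequivariantly, $C_N$ is
a wedge of circles and $a_N$ is null. Given a sequence $N_1, N_2, \ldots$ of open
normal subgroups, put $W_0 = S^0$ and
\[W_n = C_{N_1} \wedge \cdots \wedge C_{N_n}, \qquad
e_n = a_{N_1} \wedge \cdots \wedge a_{N_n} \in \pi_0(W_n^{hG}).\]
The maps $1 \wedge a_{N_{n+1}} \colon W_n \to W_{n+1}$ carry $e_n$ to $e_{n+1}$.
Since $W_n$ is $n$-connective, $\colim_n W_n \simeq 0$ in $\D(G)$.

\begin{Def}\label{EN}
A closed subgroup $H$ is \emph{Euler-nilpotent in $G$} if, for every sequence
$N_1, N_2, \ldots$, there exist $n$ and an open subgroup $V \supset H$ such that
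$e_n$ restricts to zero in $\pi_0(W_n^{hV})$. It is \emph{virtually
Euler-nilpotent in $G$} if some open subgroup of $H$ is Euler-nilpotent in $G$.
\end{Def}

\begin{Lem}\label{permanence}
\textup{(1)} If $H$ is Euler-nilpotent in $G$, then so is every closed subgroup
of $H$.

\textup{(2)} Let $\phi \colon K \to G$ be a continuous homomorphism that is
injective on a closed subgroup $H$ of $K$. If $\phi(H)$ is Euler-nilpotent in
$G$, then $H$ is Euler-nilpotent in $K$.

\textup{(3)} An open subgroup $U$ of $G$ is Euler-nilpotent in $G$ if and only if
it is Euler-nilpotent.
\end{Lem}

\begin{proof}
Part (1) is immediate. For the rest, observe that an equivariant map $T' \to T$
of finite sets induces a map of mapping cones under $S^0$.

For (2), let $N_1, N_2, \ldots$ be a sequence in $K$. Choose $N_i'$ in $G$ with
$H \cap \phi^{-1}(N_i') \subset N_i$. By compactness, there is an open subgroup
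$V_i \supset H$ with $V_i \cap \phi^{-1}(N_i') \subset N_i$. Then there is a
$V_i$-map $G/N_i' \to K/N_i$. Choose $n$ and an open subgroup
$V' \supset \phi(H)$ on which the product $e_n'$ for the sequence $(N_i')$
vanishes. On $\phi^{-1}(V') \cap V_1 \cap \cdots \cap V_n$, the map $e_n$ factors
through $\phi^\ast e_n'$, so it vanishes.

One direction of (3) follows from (2). The other follows from the $U$-maps
$U/(U \cap N_i) \to G/N_i$.
\end{proof}

In particular, closed subgroups of an Euler-nilpotent group are Euler-nilpotent.

Now fix a filtered diagram $\{X_\alpha\}$ in $\D(G)$. For each open subgroup $V$,
define an exact contravariant functor on $\D(V)$ by
\[\Phi_V(A) = \cofib\bigl(\colim_\alpha \map_V(A, X_\alpha) \to
\map_V(A, \colim_\alpha X_\alpha)\bigr).\]

\begin{Lem}\label{lifting}
Given $x \in \pi_t \Phi_V(S)$, there exist a sequence $N_1, N_2, \ldots$ and
elements $x_n \in \pi_t \Phi_V(W_n)$ such that $x_0 = x$ and $x_{n+1}$ maps to
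$x_n$ for each $n$.
\end{Lem}

\begin{proof}
Suppose that $N_1, \ldots, N_n$ and $x_n$ have been chosen. By (D1) and (D3), the
functor $X \mapsto \colim_N \map_N(W_n,X)$ is the underlying spectrum of
$F(W_n,X)$, so it preserves colimits. Hence $\colim_N \Phi_N(W_n) \simeq 0$, and
$x_n$ restricts to zero in $\pi_t \Phi_N(W_n)$ for some $N \subset V$. As a
$V$-set, $G/N$ is a disjoint union of copies of $V/N$. Thus $x_n$ maps to zero in
$\pi_t\Phi_V(W_n \wedge (G/N)_+)$, and it lifts to
$\pi_t \Phi_V(W_n \wedge C_N)$. Put $N_{n+1} = N$.
\end{proof}

\begin{Thm}\label{colimits}
A closed subgroup $H$ is Euler-nilpotent in $G$ if and only if the functor
$X \mapsto X^{[H]}$ on $\D(G)$ preserves colimits.
\end{Thm}

\begin{proof}
If the functor preserves colimits, then $\colim_n W_n^{[H]} \simeq 0$, so some
$e_n$ vanishes on an open subgroup containing $H$.

Conversely, let $H$ be Euler-nilpotent in $G$. The functor is exact, so it is
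enough to consider filtered colimits; that is, to show that
$\colim_{V \supset H} \Phi_V(S) \simeq 0$. Let $x \in \pi_t\Phi_V(S)$. By Lemma
\ref{lifting}, there is a sequence for which $x = e_n^\ast(x_n)$ for all $n$.
Some $e_n$ vanishes on an open subgroup $V'$ with $H \subset V' \subset V$. Then
$x$ restricts to zero in $\pi_t \Phi_{V'}(S)$.
\end{proof}

\begin{Rk}
If $G$ is Euler-nilpotent, then Theorem \ref{colimits} and Lemma \ref{shapiro}
give $X^{hL} \simeq \colim_N \Map(G/NL, X)^{hG} \simeq X^{[L]}$. So every discrete
$G$-spectrum is hyperfibrant.
\end{Rk}

To give examples, we use the transfer. Let $\theta_N$ be the composite
\begin{equation}\label{transfer}
S \to \Map(G/N,S) \simeq (G/N)_+ \to S
\end{equation}
in $\D(G)$. Its restriction to $N$ is multiplication by $[G:N]$. Since
$a_N \theta_N = 0$, the map $a_N$ factors through $S \to \cofib(\theta_N)$.
Therefore, $e_n$ factors through the evident map
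\begin{equation}\label{fn}
f_n \colon S \to B_n = \cofib(\theta_{N_1}) \wedge C_{N_2} \wedge \cdots \wedge
C_{N_n}.
\end{equation}
The spectrum $B_n$ is $(n-1)$-connective, and its homotopy groups are killed by
$[G:N_1]^2$.

\begin{Lem}\label{cdp}
If $\cd_p(G) < \infty$ for each prime $p$, then $G$ is Euler-nilpotent.
\end{Lem}

\begin{proof}
Given a sequence, choose $d$ with $\cd_p(G) \leq d$ for the finitely many primes
$p$ that divide $[G:N_1]$. By Lemma \ref{connective}, $\pi_0(B_n^{hG}) = 0$ when
$n > d+1$. Then $f_n = 0$, and hence $e_n = 0$.
\end{proof}

\begin{Ex}\label{freeproduct}
Let $G = \lim_r (\Z_p \amalg \Z_p^2 \amalg \cdots \amalg \Z_p^r)$, where $\amalg$
is the free pro-$p$ product. Each open subgroup contains $\Z_p^j$ for all large
$j$, so it has infinite $\cd_p$. Nevertheless, $G$ is Euler-nilpotent.

To see this, take a sequence and write $G = G' \amalg G''$, where $G'$ is the
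free product of the first $r$ factors, $G''$ is generated by the others, and $r$
is so large that $G'' \subset N_2$. The standard graph of a free pro-$p$ product
is a pro-$p$ tree \cite[Section 4]{trees}. This means that
\[0 \to M \to \Map_c(G/G',M) \oplus \Map_c(G/G'',M) \to \Map_c(G,M) \to 0\]
is exact for $M = \Z/p$, and hence for every abelian group $M$ killed by a power
of $p$. Applying this to the homotopy groups of $B_n$ and using Lemma
\ref{shapiro}, we get an exact sequence
\[\pi_1(B_n) \to \pi_0(B_n^{hG}) \to \pi_0(B_n^{hG'}) \oplus \pi_0(B_n^{hG''}).\]
For large $n$, the groups $\pi_1(B_n)$ and $\pi_0(B_n^{hG'})$ vanish, the second
because $\cd_p(G') < \infty$. Also, $f_n$ vanishes on $G''$, since $a_{N_2}$
does. Thus $f_n = 0$.
\end{Ex}

\begin{Ex}\label{nonexample}
Let $R$ be a ring spectrum with trivial action, and let
$\alpha_i \in \pi_\ast(R^{hG})$ restrict to zero on $N_i$. Then $\alpha_i$ factors
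through $a_{N_i}$, so $\alpha_1 \cdots \alpha_n$ factors through $e_n$. Every
class of positive degree in $H^\ast_c(G;\Z/p)$ vanishes on some $N$. Thus, if $G$
is Euler-nilpotent, every sequence of such classes has a vanishing initial
product. It follows that $\Z/p$ and $\Z_p^{\N}$ are not Euler-nilpotent: use the
generator of $H^2$ in the first case, and the coordinate classes in $H^1_c$ in
the second. By Lemma \ref{permanence}, a group is not virtually Euler-nilpotent
if each of its open subgroups contains a nontrivial finite subgroup or a copy of
$\Z_p^{\N}$.
\end{Ex}

\section{Iterated homotopy fixed points for a virtually Euler-nilpotent
subgroup}\label{positive}

\begin{proof}[Proof of Theorem \ref{main}\textup{(1)}]
Choose an open normal subgroup $U$ of $K$ such that $H \cap U$ is Euler-nilpotent
in $K$. Let $J$ be the usual contractible simplicial set on which $K/U$ acts
freely, with $k$-simplices $(K/U)^{k+1}$. Let $J_i$ be its $i$-skeleton, and put
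$R_i = F((J_i)_+,S)$. We check the hypotheses of Lemma \ref{criterion}.

By (D3), $R_i \wedge X \simeq F((J_i)_+,X)$. Since $\colim_i (J_i)_+ \to S$ is an
equivalence in $\D(K)$, condition (i) holds.

The simplicial set $J_i$ has finitely many cells, each of the form
$K/U \times \Delta^k$. So, for (ii), it suffices to show that
$X \mapsto \Map(K/U,X)^{[H]}$ preserves colimits. For $N \subset U$, the orbits
of $NH$ on $K/U$ are the orbits of $H$, and every stabilizer is
$NH \cap U = N(H \cap U)$. Hence, there is a natural equivalence
\[\Map(K/U,X)^{[H]} \simeq \prod_{K/UH} X^{[H \cap U]}.\]
This product is finite, so Theorem \ref{colimits} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{groups}]
Let $U$ be an Euler-nilpotent open subgroup of $G$. By Lemma \ref{permanence},
$H \cap U$ is Euler-nilpotent in $G$, and hence in $K$, so Theorem \ref{main}(1)
applies. The stated examples are given by Lemma \ref{cdp}.
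\end{proof}

\begin{Rk}
The group $G_n$ has finite virtual cohomological dimension, so Corollary
\ref{groups} applies to every continuous $G_n$-spectrum, with no hyperfibrancy
hypothesis. Examples are $E_n$ and $L_{K(n)}(E_n \wedge X)$, for any spectrum $X$
\cite{cts}. Our construction is compatible with that of \cite{iterated}, which
uses the tower $\{q_\ast X_i\}$. Indeed, the map of towers
$q_\ast X_i \to q_\ast(R_i \wedge X_i)$ always induces an equivalence on
$Q$-homotopy fixed points. On underlying spectra it induces $\lim_i \psi$, which
is an equivalence if each $X_i$ is hyperfibrant. This is the case for the tower
that defines $E_n$, by \cite[Corollary 7.2]{iterated}.
\end{Rk}

\section{The obstruction to a continuous model}\label{obstruction}

We begin with three lemmas. The first gives elements with infinitely many
prescribed components, the second gives wedges in which no such elements exist,
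and the third shows that the limit of a tower has many of them.

\begin{Lem}\label{nullsum}
For any sequence $N_1, N_2, \ldots$ in $G$, there is an element
$\epsilon \in \pi_0((\bigvee_{n \geq 0} W_n)^{hG})$ whose projection to
$\pi_0(W_n^{hG})$ is $e_n$, for every $n$.
\end{Lem}

\begin{proof}
Let $\sigma$ be the self-map of $\bigvee_n W_n$ given by the maps
$W_n \to W_{n+1}$. It is zero on underlying homotopy groups, so $1 - \sigma$ is an
equivalence in $\D(G)$. Let $\epsilon$ be $(1-\sigma)^{-1}$ applied to the
inclusion of $W_0 = S$. Then the component of $\epsilon$ in $W_0$ is $e_0$, and
its component in $W_{n+1}$ is the image of its component in $W_n$.
\end{proof}

\begin{Lem}\label{support}
Let $U_1 \supset U_2 \supset \cdots$ be open normal subgroups that form a basis
at the identity of $G$. Let $X_k \in \D(G)$, and put
$X = \bigvee_k \Map(G/U_k,X_k)$. Then each $x \in \pi_0(X^{hG})$ has zero
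projection to
\[\pi_0(\Map(G/U_k,X_k)^{hG}) \cong \pi_0(X_k^{hU_k})\]
for all but finitely many $k$.
\end{Lem}

\begin{proof}
The image of $x$ in $\pi_0(X)$ lies in the first $m$ summands, for some $m$. By
(D1), the projection of $x$ to the wedge of the remaining summands restricts to
zero on some $U_l$. So, for $k > \max(l,m)$, the $k$th component of $x$ restricts
to zero on $U_k$. By Lemma \ref{shapiro}, restriction to $U_k$ is injective on
$\pi_0(\Map(G/U_k,X_k)^{hG})$.
\end{proof}

\begin{Lem}\label{chase}
\textup{(1)} For $k \geq 1$, let $\{P_{k,i}\}_i$ be a tower of spectra, and let
$x_k \in \pi_0(\lim_i P_{k,i})$ map to zero in $\pi_0(P_{k,k})$. Then there is an
element $\xi \in \pi_0(\lim_i \bigvee_k P_{k,i})$ whose $k$th projection is $x_k$,
for every $k$.

\textup{(2)} Let $\{P_i\}$ be a tower of spectra with limit $P$, and let
$r_1, r_2, \ldots$ be endomorphisms of this tower. Put $\rho_0 = 1$ and
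$\rho_k = r_1 \cdots r_k$. If $x_k \in \pi_0(P)$ maps to zero in $\pi_0(P_k)$ for
each $k \geq 1$, then there is an element $y \in \pi_0(P)$ such that
\[y \in \sum_{k=1}^m \rho_{k-1}x_k + \rho_m \pi_0(P), \quad
\text{for all } m \geq 1.\]
\end{Lem}

\begin{proof}
For (1), let $P'_{k,i} = \fib(P_{k,i} \to P_{k,\min(i,k)})$. By hypothesis, $x_k$
lifts to an element $x_k'$ of $\pi_0(\lim_i P'_{k,i})$. For fixed $i$, we have
$P'_{k,i} \simeq 0$ for all $k \geq i$. Hence
\[\lim_i \bigvee_k P'_{k,i} \simeq \lim_i \prod_k P'_{k,i} \simeq
\prod_k \lim_i P'_{k,i}.\]
Let $\xi$ be the image of $(x'_k)_k$.

For (2), apply (1) with $P_{k,i} = P_i$. Let $y$ be the image of $\xi$ under the
map of towers $\bigvee_k \{P_i\} \to \{P_i\}$ that is $\rho_{k-1}$ on the $k$th
summand. The first $m$ summands contribute $\sum_{k \leq m} \rho_{k-1}x_k$. On the
wedge of the others, the map factors through $\rho_m$.
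\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\textup{(2)}]
Let $U_1 \supset U_2 \supset \cdots$ be a basis of open normal subgroups of $K$.
No $H \cap U_k$ is Euler-nilpotent in $K$. So, for each $k$, there is a sequence
whose products $e_{k,n} \in \pi_0(W_{k,n}^{hK})$ are all nonzero on every open
subgroup that contains $H \cap U_k$. Define
\[X_k = \bigvee_{n \geq 0} W_{k,n}, \qquad
X = \bigvee_{k \geq 1} \Map(K/U_k,X_k).\]
Let $\iota_{k,n} \colon W_{k,n} \to X$ be the inclusion by constant functions, and
let $b_{k,n} \in \pi_0(X^{hK})$ be the image of $e_{k,n}$. Let $V \supset H$ be
open. Restricting $b_{k,n}$ to $V \cap U_k$, evaluating at the identity coset, and
projecting to $W_{k,n}$ gives the restriction of $e_{k,n}$. Therefore,
\begin{equation}\label{nonzero}
\text{the $k$th component of $b_{k,n}$ is nonzero on every open subgroup }
V \supset H.
\end{equation}

Suppose that $Y = \{Y_i\}$ is a continuous model for $X^{hH}$. For a profinite
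$Q$-set $T$, write
\[M(T) = \pi_0(X^{hK}(T)) \cong \pi_0(Y^{hQ}(T)), \qquad
M_i(T) = \pi_0(\Map_c(T,Y_i)^{hQ}),\]
and let $\lambda_i \colon M(T) \to M_i(T)$ be the natural map.

We claim that, for each $k$, there exist $n$ and an open subgroup $V \supset H$
such that $\lambda_k$ kills the pullback of $b_{k,n}$ to $M(K/V)$. Let
$\N^+ = \N \cup \{\infty\}$ be the one-point compactification, with trivial
action. Define $X_k \to \Map_c(\N^+,X)$ by sending $W_{k,n}$ to the functions
supported at the point $n$, by means of $\iota_{k,n}$. Applied to the element
$\epsilon$ of Lemma \ref{nullsum}, this gives $z \in M(\N^+)$ with value $b_{k,n}$
at $n$ and value $0$ at $\infty$. Pull $z$ back to $Q \times \N^+$ and apply
$\lambda_k$. By Lemma \ref{shapiro},
\[M_k(Q \times \N^+) \cong \Map_c(\N^+, \pi_0(Y_k)),\]
which is the group of eventually constant sequences. So $\lambda_k(b_{k,n})$ maps
to zero in $M_k(Q) \cong \pi_0(Y_k)$ for large $n$. By (D1),
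$\pi_0(Y_k) \cong \colim_V M_k(K/V)$, and the claim follows. For this $n$ and $V$,
let $T_k = K/V$, and let $x_k \in M(T_k)$ be the pullback of $b_{k,n}$.

Let $T$ be the one-point compactification of $\coprod_k T_k$. It is the inverse
limit of the finite $Q$-sets $T_1 \sqcup \cdots \sqcup T_m \sqcup \{\infty\}$.
Extension by zero gives a map of towers
\[\bigvee_k \Map(T_k,Y_i)^{hQ} \to \Map_c(T,Y_i)^{hQ},\]
whose composite with restriction to $T_k$ is the $k$th projection. Since
$\lambda_k(x_k) = 0$, Lemma \ref{chase}(1) gives $y \in M(T)$ that restricts to
$x_k$ on $T_k$, for every $k$. On the other hand, $M(T)$ is $\pi_0$ of the
$K$-homotopy fixed points of
\[\Map_c(T,X) \simeq \bigvee_k \Map(K/U_k, \Map_c(T,X_k)).\]
The $k$th component of $y$ restricts to the $k$th component of $x_k$, which is
nonzero by (\ref{nonzero}). This holds for all $k$, contradicting Lemma
\ref{support}.
\end{proof}

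\section{A counterexample to (a), in the case of a direct product, and some
consequences}\label{products}

\begin{proof}[Proof of Theorem \ref{product}]
Assume (i). Lemma \ref{permanence}(2), applied to the projection $K \to H$, shows
that $H$ is virtually Euler-nilpotent in $K$. So (ii) follows from Theorem
\ref{main}(1). Clearly, (ii) implies (iii).

Now suppose that (i) fails. Let $U_1 \supset U_2 \supset \cdots$ be a basis of
open normal subgroups of $H$. For each $k$, choose a sequence in $H$ whose
products $e_{k,n}$ are nonzero in $A_{k,n} = \pi_0(W_{k,n}^{hU_k})$, for all $n$.
Since $Q$ is infinite, it has a strictly decreasing sequence
$V_0 \supset V_1 \supset \cdots$ of open normal subgroups. Define a discrete
$K$-spectrum by
\[X = \bigvee_{k \geq 1} \Map\Bigl(H/U_k, \bigvee_{n \geq 0} W_{k,n} \wedge
(Q/V_n)_+\Bigr),\]
where $H$ acts on $H/U_k$ and $W_{k,n}$, and $Q$ acts on $Q/V_n$. Let
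$M = \pi_0(X^{hH})$. Projection and Lemma \ref{shapiro} give $\Z[Q]$-linear maps
\[\mathrm{pr}_{k,n} \colon M \to A_{k,n} \otimes \Z[Q/V_n],\]
where $Q$ acts on the second factor only. The identity cosets and the constant
functions give an $H$-map $\bigvee_n W_{k,n} \to X$. Let $z_k \in M$ be the image
of the element $\epsilon$ of Lemma \ref{nullsum} under this map. Then
\[\mathrm{pr}_{k,n}(z_k) = e_{k,n} \otimes 1, \qquad
\mathrm{pr}_{k,n}(z_l) = 0 \ \text{ for } l \neq k.\]

Suppose that $M$ is a direct summand of the $\Z[Q]$-module $\pi_0(\lim_i Y_i)$,
where each $Y_i$ is a discrete $Q$-spectrum. We inductively choose integers
$0 = n_0 < n_1 < \cdots$ and elements
\[g_k \in V_{n_{k-1}} \setminus V_{n_k}\]
such that $g_k$ fixes the image of $z_k$ in $\pi_0(Y_k)$. This is possible: the
stabilizer of that image meets $V_{n_{k-1}}$ in an open subgroup, and an open
subgroup cannot lie in $\bigcap_n V_n$, which has infinite index.

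Apply Lemma \ref{chase}(2) to the tower of underlying spectra $\{Y_i\}$, with
$r_k = g_k - 1$ and $x_k = r_kz_k$, and then project to $M$. We obtain $y \in M$
such that, for all $m$,
\[y \in \sum_{l=1}^m \rho_l z_l + \rho_m M, \qquad \text{where }
\rho_l = (g_1-1)\cdots(g_l-1).\]
Fix $k$ and take $m = k+1$. Since $g_{k+1} \in V_{n_k}$, the element $\rho_{k+1}$
acts as zero on $\Z[Q/V_{n_k}]$. Therefore,
\[\mathrm{pr}_{k,n_k}(y) = e_{k,n_k} \otimes \overline{\rho}_k,\]
where $\overline{\rho}_k$ is the image of $\rho_k$ in $\Z[Q/V_{n_k}]$. A nonempty
product $g_{j_1} \cdots g_{j_s}$, with $j_1 < \cdots < j_s \leq k$, is congruent to
$g_{j_1}$ modulo $V_{n_{j_1}}$, so it does not lie in $V_{n_k}$. Thus the identity
has coefficient $(-1)^k$ in $\overline{\rho}_k$, and
$\mathrm{pr}_{k,n_k}(y) \neq 0$. This holds for every $k$, which contradicts Lemma
\ref{support} for the group $H$. So (iii) fails.
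\end{proof}

\begin{proof}[Proof of Corollary \ref{abelian}]
If $G$ has an open subgroup of the stated form, apply Corollary \ref{groups}.
Suppose that it does not. We claim that $G$ has a closed subgroup
$K = \prod_{j \in \N} A_j$, where either each $A_j$ has prime order, or there is a
prime $p$ such that each $A_j$ is $\Z_p$.

Let $G[p]$ be the kernel of multiplication by $p$; it is a product of copies of
$\Z/p$. If $\prod_p G[p]$ is infinite, we have the first alternative. Otherwise,
some open subgroup meets $\prod_p G[p]$ trivially, and so it is torsion-free. By
Pontryagin duality, it has the form $\prod_p \Z_p^{I_p}$. Some $I_p$ is infinite,
by assumption, and we have the second alternative.

Write $K = H \times Q$, where $H$ and $Q$ are the products of the even and the odd
factors. By Example \ref{nonexample}, $H$ is not virtually Euler-nilpotent. Let
$X$ be a discrete $K$-spectrum that violates Theorem \ref{product}(iii), and let
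$Z = \Map_c(G,X)^K$ be the coinduced discrete $G$-spectrum. As $G$ is abelian, a
continuous section of $G \to G/K$ gives a $K$-equivariant isomorphism
$Z \cong \Map_c(G/K,X)$, with $K$ acting trivially on $G/K$. So $X$ is a
$K$-equivariant retract of $Z$, and $\pi_0(X^{hH})$ is a direct summand of the
$\Z[Q]$-module $\pi_0(Z^{hH})$. Hence $Z^{hH}$ is not a continuous $Q$-spectrum.
\end{proof}

\appendix
\section{Two examples concerning the hypotheses}

In the first example, $H$ is as well behaved as an infinite group can be. Let
\[K = \prod_{j \geq 1} \Z/p^j,\]
and let $H \cong \Z_p$ be the closed subgroup generated by $(1,1,\ldots)$. Put
$Q = K/H$ and $U_k = \prod_{j>k} \Z/p^j$, so that $H \cap U_k = p^kH$. Let $KU$
have the trivial action, and define
\[X = \bigvee_{k \geq 1} \Map(K/U_k, KU).\]
Question (a) has an affirmative answer for $X$. Indeed, by (D4) and the continuity
of group cohomology, $(\tau_{\leq j}X)^{[H]} \simeq (\tau_{\leq j}X)^{hH}$. So the
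tower $\{q_\ast \tau_{\leq j}X\}$ has underlying limit $X^{hH}$, by Lemma
\ref{connective} applied to $H$.

\begin{Thm}\label{Zp}
There is no continuous $Q$-spectrum $Y$ with equivalences
$Y^{hL/H} \simeq X^{hL}$ that are natural in the orbit $K/L$, where $L$ ranges over
$H$ and the open subgroups containing $H$. In particular, $H$ is not virtually
Euler-nilpotent in $K$.
\end{Thm}

\begin{proof}
Let $\chi_k$ be a faithful complex character of the factor $\Z/p^{k+1}$, regarded
as a character of $K$, and let $u_k = 1 - \chi_k \in \pi_0(KU^{hK})$. The class
$u_k$ vanishes on the kernel of $\chi_k$, and $p^kH \cong \Z_p$ is Euler-nilpotent.
By Example \ref{nonexample}, some power $u_k^{n_k}$ vanishes on $p^kH$. Let
$b_k \in \pi_0(X^{hK})$ be the image of $u_k^{n_k}$ under the inclusion of the
constant functions in the $k$th summand. All stabilizers of $H$ on $K/U_k$ equal
$p^kH$, so $b_k$ restricts to zero on $H$.

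Suppose that $Y = \{Y_i\}$ exists. The equivalences for open $L$ form an
equivalence of sheaves $q_\ast X \simeq \lim_i Y_i$ in $\D(Q)$. The image of $b_k$
in $\pi_0(Y_k^{hQ})$ vanishes in $\pi_0(Y_k)$, by naturality for $L = H$. So it
vanishes on $V_k/H$, for some open subgroup $V_k \supset H$. Let $x_k$ be the
composite of $b_k \colon S \to q_\ast X$ with the self-map $\theta_{V_k/H}$ of $S$
in $\D(Q)$, defined in (\ref{transfer}). Since this self-map factors through
$(K/V_k)_+ \to S$, the class $x_k$ maps to zero in $\pi_0(Y_k^{hQ})$.

The open subgroup $V_k \cap U_k$ contains $p^k(1,1,\ldots)$. So it also contains an
element $p^k(1,\ldots,1,0,0,\ldots)$ with more than $k$ entries equal to $1$. This
element generates a finite $p$-group $\Gamma_k$ on which $\chi_k$ is nontrivial.
The $k$th component of $x_k$ lies in $\pi_0(KU^{hU_k})$, and its restriction to
$\Gamma_k$ is
\[w_k = [K:V_k]\,(1-\chi_k)^{n_k} \in KU^0(B\Gamma_k).\]
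By \cite{Atiyah}, the representation ring of $\Gamma_k$ embeds in
$KU^0(B\Gamma_k) \cong \Z \oplus \Z_p^{|\Gamma_k|-1}$. Evaluating characters shows
that $w_k \neq 0$. Hence, we can inductively choose powers $r_k$ of $p$ such that
$\rho_{k-1}w_k$ is not divisible by $\rho_k = r_1 \cdots r_k$.

Apply Lemma \ref{chase}(2) to the tower $\{Y_i^{hQ}\}$, whose limit is $X^{hK}$.
The $k$th component of the resulting element $y$ restricts on $\Gamma_k$ to an
element of $\rho_{k-1}w_k + \rho_k KU^0(B\Gamma_k)$, so it is nonzero. This holds
for all $k$, contradicting Lemma \ref{support}. The last assertion follows from
Theorem \ref{main}(1).
\end{proof}

For the second example, let $\alpha$ be a countable ordinal, and give $[0,\alpha]$
the order topology. Let $H_\alpha$ be the pro-$2$ group that is universal for a
continuous family of elements $c_t$, $t \in [0,\alpha]$, with $c_t^2 = 1$. It is
countably based. Comparing universal properties shows that
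$H_\alpha \cong F_\alpha \rtimes \Z/2$, where $F_\alpha$ is the free pro-$2$ group
on the pointed space $([0,\alpha],0)$, and $c_0$ inverts the generators $c_tc_0$.
For $\alpha < \beta$, there is a surjection $H_\beta \to H_\alpha$ that sends $c_t$
to $c_t$ for $t \leq \alpha$ and to $1$ otherwise. Let
\[H = \lim_{\alpha < \omega_1} H_\alpha.\]
Every open subgroup of $H$ contains the kernel of some $H \to H_\alpha$, and hence
the element $c_{\alpha+1}$ of order $2$. By Example \ref{nonexample}, $H$ is not
virtually Euler-nilpotent. By Lemma \ref{permanence}(2), it is not virtually
Euler-nilpotent in any larger group either.

\begin{Thm}\label{uncountable}
For this $H$, let $K = H \times Q$, where $Q$ is any profinite group. Then
$Z^{hH}$ has a continuous model for every continuous $K$-spectrum $Z$.
\end{Thm}

\begin{proof}
In $\D(K)$, let $I_\alpha = \fib(S \to \Map_c(H_\alpha,S))$ and
\[I = \colim_\alpha I_\alpha = \fib(S \to \Map_c(H,S)).\]
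We apply Lemma \ref{criterion} to $R_i = \cofib(I^{\wedge i} \to S)$. The functor
$R_i \wedge (-)$ is a finite extension of the functors
$\Map_c(H, I^{\wedge j} \wedge -)$, for $j < i$. By Lemma \ref{shapiro},
$\Map_c(H,X')^{h(H \times V)} \simeq (X')^{hV}$ for $V$ open in $Q$, and so
$\Map_c(H,X')^{[H]} \simeq X'$. This proves condition (ii). For (i), we must show
that $\lim_i (I^{\wedge i} \wedge X) \simeq 0$ in $\D(K)$.

First, the map $I_\alpha^{\wedge 4} \to S$ is null in $\D(F_\alpha)$. Its source is
a sequential colimit of the duals of the complexes $C_N^{\wedge 4}$, for $N$ in a
basis of $H_\alpha$. Open subgroups of $F_\alpha$ have no cohomology above degree
$2$, with any discrete coefficients. By Lemma \ref{connective}, each
$(C_N^{\wedge 4})^{hF_\alpha}$ is $2$-connective. The Milnor sequence then gives
$\pi_0 \map_{F_\alpha}(I_\alpha^{\wedge 4},S) = 0$. Consequently,
\begin{equation}\label{prozero}
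\lim_i (I_\alpha^{\wedge i} \wedge X)^{hN} \simeq 0
\end{equation}
for every open normal subgroup $N$ of $K$ that maps into $F_\alpha$.

Second, for every open subgroup $V$, the functor $(-)^{hV}$ preserves colimits
indexed by $\omega_1$. To see this, define $\Phi_V$ by such a diagram, and let
$x \in \pi_t\Phi_V(S)$. By Lemma \ref{lifting} and the Milnor sequence, $x$ lifts
to $\pi_t(\lim_n \Phi_V(W_n))$, for some sequence. Colimits of spectra indexed by
$\omega_1$ commute with countable limits, so
$\lim_n \Phi_V(W_n) \simeq \Phi_V(\colim_n W_n) \simeq 0$. Thus $x = 0$.

By (D1) and the preceding paragraph, the underlying spectrum of the object
$\lim_i (I^{\wedge i} \wedge X)$ of $\D(K)$ is
\[\colim_N \lim_i (I^{\wedge i} \wedge X)^{hN} \simeq
\colim_\alpha \colim_N \lim_i (I_\alpha^{\wedge i} \wedge X)^{hN}.\]
This vanishes, by (\ref{prozero}).
\end{proof}

\end{document}
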